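\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\age}{\mathfrak{A}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\rs}{\mathfrak{s}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tp}[2]{\langle #1\mid #2\rangle}

\title[Rank linearity and indivisibility]{Rank linearity and indivisibility:\\ a counterexample and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of Sauer's article \cite{Sauer} asserts that a countable
oligomorphic homogeneous structure with free amalgamation is indivisible exactly
when it is rank linear. This cannot be proved at full strength, because it is
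false: we give a divisible example with only two ranks, in a finite language of
arity three. We then give a short proof of a corrected theorem. It assumes a
melding property, which is automatic in binary languages and on which the
argument of \cite{Sauer} relies. We also show that rank linearity and melding
together are equivalent to indivisibility over finite sets of parameters.
\end{abstract}

\maketitle

\section{Preliminaries}\label{s:prelim}

Only elementary Fra\"{\i}ss\'e theory is assumed, see \cite{Fra}. The terminology
is mostly that of \cite{Sauer}, but no result of that article is used in the
proofs of our theorems. The counterexample, in Subsection \ref{s:counter}, can be
read directly after this section.

Structures are relational. Relations have positive arity and hold only on tuples
with distinct entries. A tuple is \emph{related} if some relation holds on it.
Subsets are identified with the substructures they induce. The \emph{age}
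$\rho(X)$ of $X$ is the class of finite structures which embed into $X$. A
structure is \emph{indivisible} if each colouring of its points with two colours
is constant on the image of some self-embedding, and \emph{divisible} otherwise.
The \emph{free amalgam} of two structures over a common substructure $B$ is
obtained by making them disjoint outside $B$ and taking their union, with no
further related tuples.

Throughout, $U$ is a countable homogeneous structure whose age $\age$ is closed
under free amalgams. Its automorphism group is $G$, and $G_F$ is the pointwise
stabilizer of a finite set $F$. A map \emph{fixes} $F$ if it does so pointwise.
The structure $U$ is \emph{oligomorphic} if $G$, and hence each $G_F$, has
finitely many orbits on each $U^n$. The following is standard.

\begin{fact}\label{f:ext}
If $M$ is countable and $\rho(M)\subseteq\age$, then every embedding of a finite
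subset of $M$ into $U$ extends to an embedding of $M$ into $U$. A free amalgam of
two such structures $M$ is again such a structure.
\end{fact}

A finite $F\subseteq U$ and a point $x\in U\setminus F$ determine a \emph{type}
$T=\tp{F}{x}$. It consists of its \emph{sockel} $\iota(T)=F$ and its
\emph{typeset} $\sigma(T)$, the $G_F$-orbit of $x$. By homogeneity
$y\in\sigma(T)$ just when the map which fixes $F$ and sends $x$ to $y$ is an
isomorphism. The \emph{rank} of $T$ is $\rho(T)=\rho(\sigma(T))$, and $U$ is
\emph{rank linear} if the ranks of its types form a chain under inclusion. A type
$S$ is a \emph{successor} of $T$, written $S\le T$, if
$\iota(S)\supseteq\iota(T)$ and $\sigma(S)\subseteq\sigma(T)$. A successor with
the same rank as $T$ is a \emph{refinement} of $T$.

If $G$ is not transitive, then $U$ has two non-isomorphic points and is neither
indivisible nor rank linear. So, as in \cite{Sauer}, \emph{we assume that $G$ is
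transitive}. Then there is one type with empty sockel, and its typeset is $U$.

\subsection{Ranks over a finite set}

Let $\rho_F(X)$ be the set of finite $A\subseteq U$ such that $g[A]\subseteq X$
for some $g\in G_F$, and put $\rho_F(S)=\rho_F(\sigma(S))$. For $F=\emptyset$ the
condition on $A$ just says $A\in\rho(X)$.

\begin{defin}
The structure $U$ is \emph{melding} if, whenever $S\le T$, every finite
$A\subseteq\sigma(T)$ with $A\in\rho(S)$ belongs to $\rho_{\iota(T)}(S)$.
\end{defin}

In the language of \cite[Definition 6.4]{Sauer}, all successors are melding
successors. Binary structures are melding, since for them an isomorphism between
subsets of $\sigma(T)$ remains an isomorphism when the identity on $\iota(T)$ is
added to it. See Example \ref{e:meld} for higher arities.

\begin{defin}
The structure $U$ is \emph{locally rank linear} if for every type $T$ the sets
$\rho_{\iota(T)}(S)$ with $S\le T$ form a chain. It is \emph{locally indivisible}
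if for every type $T$ and every $c:\sigma(T)\to2$ there is an embedding
$e:U\to U$ fixing $\iota(T)$ such that $c$ is constant on $e[\sigma(T)]$.
\end{defin}

For the type with empty sockel these two conditions are rank linearity and
indivisibility.

\section{Introduction}\label{s:intro}

Komj\'ath and R\"odl \cite{KR} proved the homogeneous triangle-free graph
indivisible, and El-Zahar and Sauer \cite{EZS1} did the same for the $K_n$-free
graphs. El-Zahar and Sauer went on to hypergraphs \cite{EZS3} and, using a game,
to directed graphs \cite{EZS4}. Binary free amalgamation structures were treated
by Sauer in \cite{SaCan}. For arbitrary arities, \cite[Theorem 2.1]{Sauer} asserts
that an oligomorphic $U$ is indivisible if and only if it is rank linear. The
assertion is still quoted, for instance in \cite{Liao}. We know of no other proof
of it and of no earlier counterexample. In Subsection \ref{s:counter} we prove:

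\begin{thm}\label{t:counter}
There is a countable free amalgamation homogeneous structure, with four binary
and two ternary relations, which is oligomorphic, rank linear and divisible. It
has exactly two ranks.
\end{thm}

Two is the least possible number of ranks, by \cite[Theorem 2.6]{Sauer}.
Subsection \ref{s:gap} locates a faulty step in \cite[Lemma 5.2]{Sauer}, and shows
that this lemma can hold in $U$ only if $U$ is melding. So the next theorem covers
every structure for which that step is valid.

\begin{thm}\label{t:main}
Let $U$ be a countable oligomorphic free amalgamation homogeneous structure. If
$U$ is indivisible, then it is rank linear. If $U$ is rank linear and melding,
then it is indivisible.
\end{thm}

In particular the equivalence is true for binary structures. Once parameters are
allowed, the added hypothesis becomes necessary, and we get an equivalence in all
arities.

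\begin{thm}\label{t:local}
For a countable oligomorphic free amalgamation homogeneous structure $U$ with
transitive automorphism group the following are equivalent:
\begin{enumerate}
\item $U$ is locally indivisible.
\item $U$ is locally rank linear.
\item $U$ is rank linear and melding.
\end{enumerate}
\end{thm}

We do not characterize ordinary indivisibility for rank linear structures which
are not melding. Both outcomes occur, by Theorem \ref{t:counter} and Example
\ref{e:one}. Nor do we decide the indivisibility claims for hypergraphs in
\cite[Theorem 2.5 and Lemma 11.1]{Sauer}, which were deduced from the false
implication.

Several ideas below are borrowed. Free successors, joins, constructive sets of
types, and the plan of lowering ranks before choosing the next point come from
\cite{Sauer}. The compactness step in Lemma \ref{l:move} is a version with
parameters of \cite[Theorem 3.2]{Cam}. Lemma \ref{l:age} is a known form of age
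indivisibility, compare \cite{EZS2} and \cite[Section 9]{Sauer}, proved here by
the usual colour focusing. Lemma \ref{l:nec} adds parameters to the colouring
argument of \cite{EZS3,SaCan,Sauer}, of which Hu \cite{Hu} also gives a short
account.

The simplification of the sufficiency proof has two sources. A maximality argument
of a few lines replaces the ordinal labelling of \cite[Section 7]{Sauer}. And we
carry a whole embedding of $U$ through the construction, so that neither bundles
of types nor their age indivisibility are needed. Formed types were introduced to
deal with the failure of melding, and do not appear.

\section{A guide to the proofs}\label{s:guide}

We want to choose the points of a red copy of $U$ one at a time. Section
\ref{s:part} supplies, for one of the colours, a set $\cV$ of types whose typesets
all contain that colour. No refinement leads out of $\cV$. The rank can also be
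lowered within $\cV$, provided that we are the ones who choose the successor.

In Section \ref{s:constr} we keep a provisional copy of $U$. Finitely many of its
points are settled and red, and the others have types in $\cV$. Settling one more
point $x$ splits these types and may lower their ranks. We know in advance which
points will drop to which rank. So we first lower the ranks ourselves, using new
parameters unrelated to $x$, and move the provisional copy accordingly. After
that, settling $x$ only refines types.

Without melding, a new parameter can leave the rank of a type unchanged and yet
restrict how pairs in the typeset relate to an old parameter. The provisional copy
may then be impossible to move. The counterexample has two incomparable
restrictions of this kind, and colours a point by the one which it meets first.

\section{Types and their successors}\label{s:types}

Let $T$ have sockel $F$, and let $E\supseteq F$ be finite. The \emph{free
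successor} $T^E$ is the type $\tp{E}{y}\le T$ for which no related tuple in
$E\cup\{y\}$ contains $y$ and meets $E\setminus F$. It exists and is a refinement
of $T$: for finite $A\subseteq\sigma(T)$, embed the free amalgam of $E$ and
$F\cup A$ over $F$ into $U$, fixing $E$.

Let $S,S'\le T$ have sockels $E,E'$ with $E\cap E'=F$. A type
$Q=\tp{E\cup E'}{y}$ is the \emph{join of $S$ and $S'$ over $F$} if
$y\in\sigma(S)\cap\sigma(S')$ and no related tuple in $E\cup E'\cup\{y\}$ meets
both $E\setminus F$ and $E'\setminus F$. These conditions determine $Q$. By free
amalgamation over $F\cup\{y\}$, the join exists whenever $E\cup E'$ is the free
amalgam of $E$ and $E'$ over $F$.

\begin{lem}\label{l:join}
In this situation, every $A\subseteq\sigma(S)$ with $A\in\rho_F(S')$ belongs to
$\rho_E(Q)$. If $U$ is melding or $F=\emptyset$, then
$\rho(Q)=\rho(S)\cap\rho(S')$.
\end{lem}

\begin{proof}
Take $g\in G_F$ with $g[A]\subseteq\sigma(S')$. Freely amalgamate $E\cup A$ and
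$E'\cup g[A]$, identifying $F\cup A$ with $F\cup g[A]$ through $g$. The amalgam
agrees with $U$ on $E\cup E'$, so it has an embedding into $U$ fixing $E\cup E'$.
This embedding sends $A$ into $\sigma(Q)$, which proves the first statement.
Under either extra hypothesis, it applies to every $A\subseteq\sigma(S)$ with
$A\in\rho(S')$. So $\rho(S)\cap\rho(S')\subseteq\rho(Q)$, and the reverse
inclusion is clear.
\end{proof}

\begin{lem}\label{l:lower}
For every rank $\rr\subseteq\rho(T)$ the type $T$ has a successor of rank $\rr$.
\end{lem}

\begin{proof}
Move a type of rank $\rr$ by an automorphism so that its sockel and $\iota(T)$ are
freely amalgamated over $\emptyset$. Take its join with $T$ over $\emptyset$.
\end{proof}

\begin{lem}\label{l:move}
Let $U$ be oligomorphic and melding. Let $S\le T$, with $E=\iota(S)$ and
$F=\iota(T)$, and let $Y\subseteq\sigma(T)$ satisfy $\rho(Y)\subseteq\rho(S)$.
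Then there is an embedding $f:U\to U$ fixing $F$ such that $f[U]\cap E=F$, that
$f[Y]\subseteq\sigma(S)$, and that every related tuple in $E\cup f[U]$ which meets
$E\setminus F$ lies in $E\cup f[Y]$.
\end{lem}

\begin{proof}
First we find an embedding $h$ of $F\cup Y$ which fixes $F$ and sends $Y$ into
$\sigma(S)$. For finite $Y$ this is melding. Otherwise let $Y=\{y_0,y_1,\dots\}$,
and consider those tuples $(g(y_0),\dots,g(y_{n-1}))$, with $g\in G_F$, which lie
in $\sigma(S)$. For each $n$ they form finitely many $G_E$-orbits, and at least
one by melding. Under truncation the orbits form a tree, which has an infinite
branch by K\"onig's lemma. Representatives along the branch can be chosen to
extend one another, and they define $h$.

Now freely amalgamate $U$ and $E\cup h[Y]$, identifying $F\cup Y$ with
$F\cup h[Y]$ through $h$. Embed the amalgam into $U$, fixing the subset $E$ of the
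second factor. Let $f$ be the restriction to the first factor.
\end{proof}

\section{A partition theorem for types}\label{s:part}

\begin{defin}
A set $\cV$ of types is \emph{constructive for} $X\subseteq U$ if for every
$T\in\cV$:
\begin{enumerate}
\item[(C1)] $\sigma(T)$ meets $X$.
\item[(C2)] All refinements of $T$ are in $\cV$.
\item[(C3)] For each rank $\rr\subseteq\rho(T)$, some successor of $T$ of rank
$\rr$ is in $\cV$.
\end{enumerate}
\end{defin}

\begin{thm}\label{t:part}
Let $U$ be rank linear and $X\subseteq U$. Every type has a refinement which lies
in a set constructive for $X$ or in a set constructive for $U\setminus X$.
\end{thm}

\begin{proof}
The union $\cV$ of all sets constructive for $X$ is constructive for $X$. Let
$\cW$ consist of the types with no refinement in $\cV$. It suffices to show that
$\cW$ is constructive for $U\setminus X$. Let $T\in\cW$, so that $T\notin\cV$.

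Condition (C2) is clear. If (C1) failed, then $\sigma(T)\subseteq X$. By Lemma
\ref{l:lower} the successors of $T$ would form a set constructive for $X$, giving
$T\in\cV$.

Suppose that (C3) fails for $\rr$, and let
$\cS=\{S\le T:\rho(S)\supseteq\rr\}$. Let $S\in\cS$. Its refinements are in $\cS$.
By Lemma \ref{l:lower} it has a successor of rank $\rr$. That successor is not in
$\cW$, so it has a refinement $R\in\cV$. In particular $\sigma(S)$ meets $X$. Let
$\rs\subseteq\rho(S)$ be a rank. If $\rs\supseteq\rr$, then $S$ has a successor of
rank $\rs$ in $\cS$. Otherwise $\rs\subseteq\rr$ by rank linearity, and $R$, hence
$S$, has a successor of rank $\rs$ in $\cV$. Thus $\cV\cup\cS$ is constructive for
$X$. As $T\in\cS$, this again gives the contradiction $T\in\cV$.
\end{proof}

\section{Constructing a monochromatic copy}\label{s:constr}

\begin{thm}\label{t:suff}
If $U$ is oligomorphic, rank linear and melding, then it is locally indivisible,
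and in particular indivisible.
\end{thm}

Fix a type $T$ and a two-colouring of $\sigma(T)$, extended to $U$ in any way.
(For indivisibility alone take $\sigma(T)=U$.) By Theorem \ref{t:part} some
refinement $T'$ of $T$ lies in a set $\cV$ which is constructive for one of the
colour classes. Call that colour red.

Consider pairs $(F,e)$ with $F\subseteq U$ finite and $e:U\to U$ an embedding. The
pair is \emph{good} if for every $v\in e[\sigma(T)]$ either $v\in F$ and $v$ is
red, or $v\notin F$ and $\tp{F}{v}\in\cV$. A pair $(F',e')$ \emph{extends} $(F,e)$
if $F'\supseteq F$ and $e'=h\circ e$ for an embedding $h:U\to U$ fixing $F$.

\begin{lem}\label{l:step}
For every $u\in U$, each good pair $(F,e)$ has a good extension $(F',e')$ with
$e'(u)\in F'$.
\end{lem}

\begin{proof}
We may assume that $x=e(u)$ is not in $F$. Let $D_1,\dots,D_m$ be the finitely
many types with sockel $F\cup\{x\}$ for which $Y_j=\sigma(D_j)\cap e[\sigma(T)]$
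is not empty. Let $T_j\in\cV$ be the type over $F$ of the points of $Y_j$. Put
$E_0=F$. Using (C2) and (C3), choose successively types $S_j\in\cV$, with sockels
$E_j$, such that
\[
S_j\le T_j^{E_{j-1}}\qquad\text{and}\qquad\rho(S_j)=\rho(D_j).
\]

We define embeddings $h_0,\dots,h_m$ of $U$ into $U$, fixing $F$, such that:
\begin{enumerate}
\item[(a)] $h_j[U]\cap E_j=F$, and no related tuple in $E_j\cup h_j[U]$ contains
$h_j(x)$ and meets $E_j\setminus F$.
\item[(b)] $h_j[Y_k]\subseteq\sigma(S_k^{E_j})$ for $k\le j$, and
$h_j[Y_k]\subseteq\sigma(T_k^{E_j})$ for $k>j$.
\end{enumerate}
Let $h_0$ be the identity. Given $h_{j-1}$, apply Lemma \ref{l:move} to
$S_j\le T_j^{E_{j-1}}$ and to the set $h_{j-1}[Y_j]$, whose age is contained in
$\rho(D_j)=\rho(S_j)$. With the resulting $f$ put $h_j=f\circ h_{j-1}$. Then
$h_j[Y_j]\subseteq\sigma(S_j)$. The rest of (a) and (b) is inherited from
$h_{j-1}$. Indeed $f$ fixes $E_{j-1}$, its image avoids $E_j\setminus E_{j-1}$,
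and the related tuples in $E_j\cup h_j[U]$ which meet $E_j\setminus E_{j-1}$ lie
in $E_j\cup h_j[Y_j]$.

Put $E=E_m$, $h=h_m$ and $x'=h(x)$. By (a) we have $\tp{E}{x'}=\tp{F}{x}^E$. If
$u\in\sigma(T)$, this type is in $\cV$ by (C2), so its typeset contains a red
point. In that case compose $h$ with an element of $G_E$ to make $x'$ red. This
preserves (a) and (b).

Let $F'=E\cup\{x'\}$ and $e'=h\circ e$. The points of $e'[\sigma(T)]$ in $F'$ lie
in $F\cup\{x'\}$ and are red. Any other point $y$ of $e'[\sigma(T)]$ lies in some
$h[Y_j]$. By (a), the type $\tp{F'}{y}$ is the join over $F$ of $\tp{E}{y}$ and
$\tp{F\cup\{x'\}}{y}$. The first of these is $S_j^E$, by (b). The second is the
image of $D_j$ under an automorphism. So both have rank $\rho(S_j)$, and by Lemma
\ref{l:join} the join has this rank too. It is therefore a refinement of $S_j$,
and lies in $\cV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:suff}]
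Lemma \ref{l:move}, for $T'\le T$ and $Y=\sigma(T)$, gives a good pair $(F_0,e_0)$
in which $F_0=\iota(T')$ and $e_0$ fixes $\iota(T)$. Let $U=\{u_0,u_1,\dots\}$.
Choose a good extension $(F_{n+1},e_{n+1})$ of $(F_n,e_n)$ with
$e_{n+1}(u_n)\in F_{n+1}$. Then $e_k(u_n)$ is the same for all $k>n$, and is red
if $u_n\in\sigma(T)$. The pointwise limit of the $e_k$ is an embedding which fixes
$\iota(T)$ and sends $\sigma(T)$ to red points.
\end{proof}

\section{Necessary conditions}\label{s:nec}

This section does not need $U$ to be oligomorphic until its last paragraph.

\begin{lem}\label{l:age}
Let $S$ be a type with sockel $E$, and let
$\sigma(S)\subseteq B_1\cup\dots\cup B_k$. Every finite $A\subseteq\sigma(S)$
belongs to some $\rho_E(B_i)$.
\end{lem}

\begin{proof}
Let $A=\{a_1,\dots,a_n\}$. For finite $D\supseteq E$, a \emph{$D$-free $l$-tuple}
is an image $\vec b$ of $(a_1,\dots,a_l)$ under $G_E$ which avoids $D$ and for
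which $D\cup\vec b$ is the free amalgam of $D$ and $E\cup\vec b$ over $E$. Let
$l_i$ be the largest $l\in\{0,\dots,n\}$ such that $B_i$ contains a $D$-free
$l$-tuple for every $D$. We are done unless all $l_i<n$. In that case, taking a
union, we find one $D$ such that no $B_i$ contains a $D$-free $(l_i+1)$-tuple.

Choose successively $l_i$-tuples $\vec b_i$ in $B_i$ which are
$(D\cup\vec b_1\cup\dots\cup\vec b_{i-1})$-free. Extend each $E\cup\vec b_i$ by a
new point $z$ playing the part of $a_{l_i+1}$. These $k$ structures agree on
$E\cup\{z\}$, since $A\subseteq\sigma(S)$. Amalgamate them freely over
$E\cup\{z\}$, and amalgamate the result freely with $D$ over $E$. By Fact
\ref{f:ext} we may take $z$ in $U$. Then $z\in\sigma(S)$, so $z$ lies in some
$B_i$. But now $(\vec b_i,z)$ is a $D$-free $(l_i+1)$-tuple in $B_i$, a
contradiction.
\end{proof}

\begin{lem}\label{l:nec}
Let $S_0,S_1\le T$ and $F=\iota(T)$. If $\rho_F(S_0)$ and $\rho_F(S_1)$ are
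incomparable, then some two-colouring of $\sigma(T)$ takes both values on
$e[\sigma(T)]$ for every embedding $e:U\to U$ fixing $F$.
\end{lem}

\begin{proof}
Identify $U$ with $\omega$. For $v\in\sigma(T)$ let $t_i(v)$ be the least $n$ for
which some $g\in G_F$ has $v\in g[\sigma(S_i)]$ and
$g[\iota(S_i)]\subseteq\{0,\dots,n-1\}$. It exists because $G_F$ is transitive on
$\sigma(T)$. Give $v$ a colour $i$ with $t_i(v)\le t_{1-i}(v)$.

Suppose that all of $e[\sigma(T)]$ has colour $i$, and let $j=1-i$. An
automorphism which agrees with $e$ on $\iota(S_j)$ shows that $t_j$ is bounded on
$e[\sigma(S_j)]$. Hence so is $t_i$. The set $g[\sigma(S_i)]$ depends only on the
restriction of $g$ to $\iota(S_i)$. So finitely many sets $g[\sigma(S_i)]$, with
$g\in G_F$, cover $e[\sigma(S_j)]$. Apply Lemma \ref{l:age} to their preimages
under $e$. Since $e$ agrees on each finite set with an element of $G_F$, every
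finite subset of $\sigma(S_j)$ lies in $\rho_F(S_i)$. Thus
$\rho_F(S_j)\subseteq\rho_F(S_i)$, a contradiction.
\end{proof}

\begin{lem}\label{l:double}
If $U$ is locally rank linear, then it is melding.
\end{lem}

\begin{proof}
Let $S\le T$, with $E=\iota(S)$ and $F=\iota(T)$, and let $A\subseteq\sigma(T)$
with $A\in\rho(S)$. Take a copy $E'\subseteq U$ of $E$ such that $E\cup E'$ is a
free amalgam over $\emptyset$. By homogeneity some $h\in G$ interchanges $E$ and
$E'$, with $h^2$ fixing $E\cup E'$. Put $H=F\cup h[F]$. Over $\emptyset$, let $Q$
be the join of $S$ and $h[T]$, and $Q'$ the join of $T$ and $h[S]$.

Both are successors of the join of $T$ and $h[T]$, whose sockel is $H$. So
$\rho_H(Q)$ and $\rho_H(Q')$ are comparable. As $h$ interchanges these two sets,
they are equal. By Lemma \ref{l:join} an element of $G_F$ moves $A$ into
$\sigma(Q')$. An element of $G_H\subseteq G_F$ then moves it on into
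$\sigma(Q)\subseteq\sigma(S)$.
\end{proof}

\subsection{Proof of Theorems \ref{t:main} and \ref{t:local}}

The first half of Theorem \ref{t:main} is Lemma \ref{l:nec} with $F=\emptyset$,
and the second half is in Theorem \ref{t:suff}. In Theorem \ref{t:local}, Item (1)
implies (2) by Lemma \ref{l:nec}. Item (2) includes rank linearity, so it implies
(3) by Lemma \ref{l:double}. Item (3) implies (1) by Theorem \ref{t:suff}. \qed

\section{Examples}\label{s:ex}

\subsection{Proof of Theorem \ref{t:counter}}\label{s:counter}

The language has binary symbols $N,L,P_0,P_1$ and ternary symbols $M_0,M_1$. Let
$\age$ be the class of finite structures satisfying:
\begin{enumerate}
\item[(A0)] $N,L,P_0,P_1$ are pairwise edge-disjoint simple graphs. The relations
$M_0,M_1$ are symmetric and hold only on $L$-triangles.
\item[(A1)] There is no $N$-triangle.
\item[(A2)] There are no $k\in\{0,1\}$ and points $x,y,z,w$ with
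\[
M_k(x,y,z),\qquad L(w,x),\qquad P_k(w,y),\qquad P_k(w,z).
\]
\end{enumerate}
An \emph{edge} is an edge of any of the four graphs. In a violation of (A2) we
call $\{x,y,z\}$ the \emph{triangle} and $w$ the \emph{apex}.

Any two points of a violation of one of the conditions lie in a common related
tuple. So a violation in a free amalgam lies within one factor, and $\age$ has
free amalgamation. Let $U$ be its Fra\"{\i}ss\'e limit. It is oligomorphic because
the language is finite, and $G$ is transitive.

\begin{lem}\label{l:two}
The ranks of $U$ are $\age$ and the class $\age'$ of members of $\age$ without
$N$-edges. Hence $U$ is rank linear.
\end{lem}

\begin{proof}
Let $T=\tp{F}{v}$, and let $A\in\age$ be disjoint from $F$. Form a structure on
$F\cup A$ by relating each point of $A$ to $F$ exactly as $v$ is related to $F$,
and adding nothing else. Then (A0) holds. No related triple has exactly two points
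in $A$, and
\begin{equation}\tag{$*$}
\text{each point of $F$ is joined to all points of $A$ in the same way.}
\end{equation}
A violation of (A1) or (A2) must have at least two points in $A$ and at least one
in $F$.

In a violation of (A2) the triangle therefore has three points or one point in
$A$. If three, then the apex is in $F$ and sends both an $L$-edge and a $P_k$-edge
to $A$, against $(*)$. If one, then the apex is in $A$ and one of $y,z$ is in $F$.
That point sends a $P_k$-edge to the apex and an $L$-edge to the point of the
triangle in $A$, again against $(*)$. So (A2) holds.

A violation of (A1) needs an $N$-edge in $A$ and an $N$-neighbour of $v$ in $F$.
By Fact \ref{f:ext}, then, $\rho(T)=\age$ if $v$ has no $N$-neighbour in $F$. If
it has one, then $\rho(T)\supseteq\age'$, with equality by (A1). Both cases occur.
\end{proof}

\noindent\textbf{The colouring.} Identify $U$ with $\omega$. For $v\in U$ let
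\begin{itemize}
\item $t(v)$ be the least $N$-neighbour of $v$,
\item $K(v)$ be the set of $L$-neighbours of $v$ which are smaller than $t(v)$,
\item $p(v)$ be the least point which is $L$-adjacent to all of $K(v)$ and is
$P_0$- or $P_1$-adjacent to $v$,
\item $c(v)$ be the index $i$ with $P_i(p(v),v)$.
\end{itemize}
The points $t(v)$ and $p(v)$ exist by Fact \ref{f:ext}. For $p(v)$, note that a new
point with $L$-edges to $K(v)$, a $P_0$-edge to $v$ and no other relations creates
no violation.

For $X\subseteq U$ and a finite set $D$, let $X_D$ be the set of points of
$X\setminus D$ with no edge to $D$.

\begin{lem}\label{l:rep}
Let $f$ be a function on $X\subseteq U$ with finitely many values. There are
finite sets $D\subseteq X$ and $W\subseteq X_D$ such that $W$ contains no edge and
$f[W]=f[X_D]$.
\end{lem}

\begin{proof}
Choose a finite $D\subseteq X$ with $f[X_D]$ minimal. Then
$f[X_{D\cup B}]=f[X_D]$ for every finite $B\subseteq X$. Pick one point for each
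value in $f[X_D]$, each time from $X_{D\cup B}$, where $B$ is the set of points
picked before.
\end{proof}

\begin{lem}\label{l:div}
The colouring $c$ is not constant on any copy of $U$.
\end{lem}

\begin{proof}
Suppose that $c$ has constant value $i$ on a copy $C$. Fix $x\in C$, and let $X$
be the set of $L$-neighbours of $x$ in $C$. Apply Lemma \ref{l:rep} to $X$ and
$f(v)=\min\{t(v),x+1\}$, obtaining $D$ and $W$. Put
\[
X'=\{v\in X_D: v\text{ is $N$-adjacent to every point of }W\}.
\]
Let $v\in X'$, and take $w\in W$ with $f(w)=f(v)$. If $t(v)\le x$, then
$t(w)=t(v)$, and $v,w,t(v)$ form an $N$-triangle. So $x<t(v)\le w$. It follows
that $x\in K(v)$ for all $v\in X'$, and that $K$ has finitely many values on $X'$.
Apply Lemma \ref{l:rep} to $X'$ and $K$, obtaining $D'$ and $W'$.

The sets $\{x\},D,W,D',W'$ are pairwise disjoint finite subsets of $C$. Extend
their union $Z$ by a countably infinite set $Y$ of new points, with exactly the
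following new relations, taken symmetrically:
\begin{itemize}
\item $Y\cup\{x\}$ is an $L$-clique,
\item each point of $Y$ is $N$-adjacent to all of $W$ and $P_{1-i}$-adjacent to
all of $W'$,
\item $M_i(x,y,z)$ holds for all distinct $y,z\in Y$.
\end{itemize}
Condition (A0) holds. So does (A1), because $W$ contains no edge. Consider a
violation of (A2). If its triangle meets $Y$, then $k=i$ and the triangle has two
points in $Y$. One of them would be on a $P_i$-edge, and no point of $Y$ is. If
its triangle lies in $Z$, then the apex is in $Y$. The triangle then has two
points in $W'$, although $W'$ contains no edge. So (A2) holds too. By Fact
\ref{f:ext}, applied to $C\cong U$, we may take $Y\subseteq C$.

The points of $Y$ are $L$-adjacent to $x$, are $N$-adjacent to all of $W$, and
have no edges to $D\cup D'$. Hence $Y\subseteq X'_{D'}$. So for each $y\in Y$
there is $w\in W'$ with $K(w)=K(y)$. This $w$ is $L$-adjacent to all of $K(y)$ and
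$P_{1-i}$-adjacent to $y$, whence $p(y)\le w$. Thus $p$ is bounded on $Y$, and two
distinct $y,z\in Y$ have the same value $q=p(y)=p(z)$.

Since $x\in K(y)$, we have $L(q,x)$. Since $c(y)=c(z)=i$, we have $P_i(q,y)$ and
$P_i(q,z)$. Together with $M_i(x,y,z)$ this violates (A2) in $U$.
\end{proof}

Lemmas \ref{l:two} and \ref{l:div} prove Theorem \ref{t:counter}.

\subsection{Where the earlier argument fails}\label{s:gap}

The construction in \cite[Lemma 8.1]{Sauer} needs the successors it selects to be
melding. To secure this, \cite[Lemma 5.2]{Sauer} claims that all successors built
by certain operations are melding. One operation is the join with an arbitrary
successor. In that case the proof invokes \cite[Lemma 4.2]{Sauer}, which is the
first statement of our Lemma \ref{l:join}. In our notation its hypothesis is
$A\in\rho_F(S')$, but only $A\in\rho(S')$ has been verified.

In fact the claim forces $U$ to be melding. Given $S\le T$, choose a point $b$
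freely amalgamated with $\iota(S)$ over $\emptyset$. The refinement
$S^{\iota(S)\cup\{b\}}$ of $S$ is the join of $T^{\iota(T)\cup\{b\}}$ and $S$ over
$\iota(T)$. So it has the form $T[\dashrightarrow]$ in the notation of
\cite{Sauer}, and the claim applies to it. If it is a melding successor of $T$,
then so is $S$.

In the structure of Subsection \ref{s:counter}, take points with $L(x,v)$,
$L(x,w)$ and $P_0(w,v)$. The types $T=\tp{\{x\}}{v}$ and $S=\tp{\{x,w\}}{v}$ both
have rank $\age$. Yet by (A2), no automorphism fixing $x$ moves a pair
$y,z\in\sigma(T)$ with $M_0(x,y,z)$ into $\sigma(S)$.

\subsection{The scope of melding}

\begin{example}\label{e:meld}
Suppose that the free amalgamation age $\age$ is defined by prohibitions of two
kinds. The first kind forbids a structure in the reduct to the relations of arity
at most two. The second forbids a structure in which any three distinct points lie
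in a common related tuple. Then $U$ is melding.

To see this let $S\le T$, with $E=\iota(S)$ and $F=\iota(T)$, and let
$A\subseteq\sigma(T)$ be finite with a copy $A'\subseteq\sigma(S)$. To the free
amalgam of $E$ and $F\cup A$ over $F$ add just the tuples which give each point of
$A$ the type $S$. The result has the same reduct as $E\cup A'$, so it obeys the
prohibitions of the first kind. A structure of the second kind inside it would lie
in $F\cup A$ or in some $E\cup\{a\}$, which is impossible. So the result is in
$\age$, and Fact \ref{f:ext} gives $A\in\rho_F(S)$.

For all these structures, if oligomorphic, indivisibility is therefore equivalent
to rank linearity. They include the binary ones, the uniform hypergraphs omitting
a complete hypergraph, and free superpositions of these.
\end{example}

\begin{example}\label{e:one}
Delete $N$ and (A1) from the definition in Subsection \ref{s:counter}. The proof
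of Lemma \ref{l:two} shows that the resulting structure has one rank. So it is
indivisible by \cite[Theorem 2.6]{Sauer}, whose proof does not involve the faulty
lemma. It is not melding, by the last paragraph of Subsection \ref{s:gap}. Hence
indivisibility is strictly weaker than local indivisibility.
\end{example}

\end{document}
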